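\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}
\newcommand{\res}{{\restriction}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}

\title[An asymmetric tie-point]{A short construction of an asymmetric
tie-point of $\mathbb N^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ultrafilters, tie-points, free sequences, ccc forcing}
\subjclass{54D80, 03E35}

\begin{document}

\begin{abstract}
An almost clopen subset of $\mathbb N^*$ is a regular closed set with
exactly one boundary point. Dow and Shelah proved that, in a ccc
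extension, the interior of such a set can be the union of a
$\kappa$-chain of clopen sets while its boundary point is the limit of a
longer free $\lambda$-sequence lying outside it. We give a short proof.
The chain is added by a poset whose chain condition is immediate from the
$\Delta$-system lemma, and the free sequence is obtained from an
independent family. The proof works for any two uncountable regular
cardinals and makes no assumption on the size of the continuum.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the terminology and some history. We identify $\mathbb N$
with $\omega$, so that $\mathbb N^*$ is the compact space of free
ultrafilters on $\omega$. Its clopen sets are the sets
$a^*=\{y\in\mathbb N^*: a\in y\}$ for $a\subset\omega$. We have
$a^*\subset b^*$ exactly when $a\setminus b$ is finite, which is written
$a\subset^* b$.

\begin{definition}[\cite{DS08,DS18}]
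A set $A\subset\mathbb N^*$ is \emph{almost clopen} if it is the closure
of an open set and its boundary consists of a single point $x_A$. Its
\emph{almost clopen complement} is
$B=(\mathbb N^*\setminus A)\cup\{x_A\}$, and $x_A$ is called a
\emph{tie-point}. We write $\mathcal I_A$ for the ideal
$\{a\subset\omega: a^*\subset A\}$.
\end{definition}

The existence of tie-points in $\mathbb N^*$ is independent of ZFC. They
exist under CH by the work of Fine and Gillman \cite{FG}, and there are
none under PFA \cite{Ba,vDKvM}. Veli\v ckovi\'c \cite{Ve} obtained a model
of Martin's Axiom and $\mathfrak c=\aleph_2$ with a tie-point whose two
sides are interchanged by an autohomeomorphism of $\mathbb N^*$. Dow and
Shelah \cite{DS18} asked how different the two sides can be. The subject
of this note is their forcing construction of a tie-point with very
different sides.

\section{Asymmetric tie-points}

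The two sides will be distinguished by the following properties.

\begin{definition}
Let $\kappa$ and $\lambda$ be regular cardinals. An almost clopen set $A$
is \emph{simple of type $\kappa$} if some strictly $\subset^*$-increasing
$\kappa$-sequence is cofinal in $(\mathcal I_A,\subset^*)$. A sequence
$\{y_\zeta:\zeta<\lambda\}$ in $\mathbb N^*$ is \emph{free} if, for each
$\xi<\lambda$, the sets $\{y_\zeta:\zeta<\xi\}$ and
$\{y_\zeta:\zeta\geq\xi\}$ have disjoint closures. It \emph{converges} to
$x$ if each $U\in x$ belongs to $y_\zeta$ for all sufficiently large
$\zeta$.
\end{definition}

If both sides of a tie-point are simple, then their types are equal
\cite[Theorem 2.4]{DS18}. Nevertheless, the complement of a simple almost
clopen set can contain a long free sequence converging to the tie-point.

\begin{theorem}\label{main}
Let $\kappa$ and $\lambda$ be uncountable regular cardinals. Some ccc
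poset forces that there is a simple almost clopen set $A$ of type $\kappa$
whose almost clopen complement contains a free $\lambda$-sequence
converging to $x_A$.
\end{theorem}

This is \cite[Theorem 2.6]{DS18}, where it is also assumed that
$\kappa<\lambda$ and $\mathfrak c\leq\lambda$. We follow the general plan
of Dow and Shelah, which is to build an increasing sequence of
ultrafilters $u_\alpha$, in successive forcing extensions, together with
sets $a_\alpha$ satisfying
\begin{equation}\label{goal}
a_\alpha\subset^* a_\gamma\subset^* a_\alpha\cup U
\qquad\text{whenever }\alpha<\gamma<\kappa\text{ and }U\in u_\alpha .
\end{equation}
They add each $a_\gamma$ by a poset that fills a gap. Such posets need not
be ccc when $\gamma$ has cofinality $\omega_1$, and the main difficulty in
their proof is to show that theirs are. This requires the notion of a
pre-ccc sequence, a special class of iterations, and a pressing down
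argument followed by an amalgamation in two stages.

We avoid that analysis by attaching the side condition $U$ to the lower
coordinate $\alpha$, as a promise that later sets will go beyond
$a_\alpha$ only inside $U$. Such promises never conflict, because all of
them can be kept by copying $a_\alpha$. Consequently two conditions are
compatible as soon as their finite parts agree. For the free sequence we
use an independent family where \cite{DS18} uses a $\lambda$-chain. This
removes the need to enumerate $x_A$ in order type $\lambda$, and with it
all cardinal arithmetic.

Several of the techniques are borrowed. The recursive definition of the
poset is in the style of Hechler's forcing \cite{He} (see also \cite{Bu}).
Stems of a common length, lengthened by copying the preceding coordinate,
were used by Dow and Shelah in \cite[\S2]{DS08}. Keeping a family
independent modulo a growing filter is a method of Kunen \cite{Ku72}.
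Lemma \ref{sequence} is a version for filters of the known construction of
converging sequences from an irreducible map onto $2^\lambda$; see Balcar,
Simon and Vojt\'a\v s \cite{BSV} and, for free sequences, Juh\'asz and
Szentmikl\'ossy \cite{JS}. The proof in the next section relies only on
the basic facts about forcing in \cite{Ku80}.

\section{Proofs}

Fix uncountable regular cardinals $\kappa$ and $\lambda$. We first define
posets $\PP_\beta$ by recursion on $\beta\leq\kappa$. Once $\PP_\alpha$
has been defined, for $\alpha<\kappa$, we choose a $\PP_\alpha$-name
$\dot u_\alpha$ for a free ultrafilter on $\omega$. For now these choices
are arbitrary. We write $\Vdash_\alpha$ for the forcing relation of
$\PP_\alpha$.

\begin{definition}\label{poset}
A condition $p\in\PP_\beta$ consists of an integer $n_p\in\omega$, a
finite set $H_p\subset\beta$ and, for each $\alpha\in H_p$,
\begin{itemize}
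\item a set $s^p_\alpha\subset n_p$, which is empty if $\alpha=0$, and
\item a nice $\PP_\alpha$-name $\dot U^p_\alpha$ such that
$\Vdash_\alpha\dot U^p_\alpha\in\dot u_\alpha$.
\end{itemize}
The condition $p\res\delta\in\PP_\delta$ is obtained by keeping $n_p$ and
discarding the coordinates $\alpha\geq\delta$. We put $q\leq p$ if
\begin{enumerate}
\item $n_q\geq n_p$, $H_q\supset H_p$ and, for each $\alpha\in H_p$,
$s^q_\alpha\cap n_p=s^p_\alpha$ and
$\Vdash_\alpha\dot U^q_\alpha\subset\dot U^p_\alpha$,
\end{enumerate}
and, for all $\alpha<\gamma$ in $H_p$ and all $k\in[n_p,n_q)$,
\begin{enumerate}
\setcounter{enumi}{1}
\item if $k\in s^q_\alpha$, then $k\in s^q_\gamma$,
\item if $k\in s^q_\gamma\setminus s^q_\alpha$, then
$q\res\alpha\Vdash_\alpha k\in\dot U^p_\alpha$.
\end{enumerate}
\end{definition}

Clearly $\PP_\delta$ is a suborder of $\PP_\beta$ for $\delta\leq\beta$,
we have $p\leq p\res\delta$, and $q\leq p$ implies
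$q\res\delta\leq p\res\delta$. To check transitivity, let $r\leq q\leq p$.
For $k<n_q$, clauses (2) and (3) for $r\leq p$ follow from $q\leq p$ and
$r\res\alpha\leq q\res\alpha$. For $k\geq n_q$ they follow from $r\leq q$
and $\Vdash_\alpha\dot U^q_\alpha\subset\dot U^p_\alpha$.

Clauses (2) and (3) are vacuous when $n_q=n_p$. So we can always extend a
condition by adding coordinates or shrinking its names.

\begin{lemma}\label{ccc}
Each $\PP_\beta$ is ccc.
\end{lemma}

\begin{proof}
By the $\Delta$-system lemma, any uncountable set of conditions has two
members $p,q$ with $n_p=n_q$ and $s^p_\alpha=s^q_\alpha$ for all
$\alpha\in H_p\cap H_q$. Take their union, using a name for
$\dot U^p_\alpha\cap\dot U^q_\alpha$ at each common coordinate $\alpha$.
The integer has not changed, so this is a common extension.
\end{proof}

\begin{lemma}\label{copy}
Let $\delta\leq\beta$, $p\in\PP_\beta$ and $r\in\PP_\delta$, with
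$r\leq p\res\delta$. Then there is a $q\leq p$ with $q\res\delta=r$.

Suppose in addition that $\delta>0$, $\ell\in[n_p,n_r)$, and
$r\res\alpha\Vdash_\alpha\ell\in\dot U^p_\alpha$ for all
$\alpha\in H_p\cap\delta$. Then we can arrange that $\ell\in s^q_\gamma$
for all $\gamma\in H_p\setminus\delta$.
\end{lemma}

\begin{proof}
Let $t=s^r_\mu\setminus n_p$, where $\mu=\max(H_p\cap\delta)$, or let
$t=\emptyset$ if $H_p\cap\delta$ is empty. For the second assertion, add
$\ell$ to $t$. Define $q$ by $q\res\delta=r$, $H_q=H_r\cup H_p$, and
\[
s^q_\gamma=s^p_\gamma\cup t,\qquad \dot U^q_\gamma=\dot U^p_\gamma
\qquad(\gamma\in H_p\setminus\delta).
\]
Clause (1) is clear. We check (2) and (3) for $\alpha<\gamma$ in $H_p$. If
$\gamma<\delta$, they hold because $r\leq p\res\delta$. If
$\delta\leq\alpha$, they hold because $s^q_\alpha$ and $s^q_\gamma$ agree
on $[n_p,n_q)$. Finally let $\alpha<\delta\leq\gamma$, so that
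$\alpha\leq\mu$. Then $s^r_\alpha\setminus n_p\subset t$, which gives (2).
An element of $t\setminus s^r_\alpha$ either lies in
$s^r_\mu\setminus(s^r_\alpha\cup n_p)$ or is $\ell$. In both cases
$r\res\alpha$ forces it into $\dot U^p_\alpha$, which gives (3).
\end{proof}

By the lemma, every extension of $p\res\delta$ in $\PP_\delta$ is
compatible with $p$. Since restriction preserves the order, $\PP_\delta$
is a complete suborder of $\PP_\beta$. It also follows that, for any
$\PP_\delta$-name $\dot U$,
\begin{equation}\label{reduce}
p\Vdash_\beta \ell\in\dot U\quad\text{implies}\quad
p\res\delta\Vdash_\delta\ell\in\dot U .
\end{equation}
The case $\delta=0$ of the lemma shows that each condition has extensions
$q$ with $n_q$ arbitrarily large.

For a generic filter $G\subset\PP_\kappa$, let
$G_\alpha=G\cap\PP_\alpha$, let $u_\alpha\in V[G_\alpha]$ be the value of
$\dot u_\alpha$, and put
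\[
a_\alpha=\bigcup\{s^p_\alpha: p\in G,\ \alpha\in H_p\}.
\]
Thus $a_0=\emptyset$, and $a_\alpha\cap n_p=s^p_\alpha$ whenever $p\in G$
and $\alpha\in H_p$.

\begin{proposition}\label{chain}
Suppose that $\Vdash_\gamma\dot u_\alpha\subset\dot u_\gamma$ for all
$\alpha<\gamma<\kappa$. Then the following hold in $V[G]$.
\begin{enumerate}
\item[(a)] The family $x=\bigcup_{\alpha<\kappa}u_\alpha$ is a free
ultrafilter.
\item[(b)] The sets $a_\alpha$ satisfy \eqref{goal}.
\item[(c)] If $a_\alpha\notin x$, then $a_{\alpha+1}\setminus a_\alpha$ is
infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The poset $\PP_\kappa=\bigcup_{\alpha<\kappa}\PP_\alpha$ is ccc and
$\kappa$ is regular and uncountable. So each subset of $\omega$ in $V[G]$
lies in some $V[G_\alpha]$, where $u_\alpha$ decides it.

(b) Let $\alpha<\gamma$ and $U\in u_\alpha$. Choose a name $\dot U$ for
$U$ with $\Vdash_\alpha\dot U\in\dot u_\alpha$. By density, some $p\in G$
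has $\alpha,\gamma\in H_p$ and
$\Vdash_\alpha\dot U^p_\alpha\subset\dot U$. Clauses (2) and (3), applied
to the extensions of $p$ in $G$, give
$a_\alpha\setminus n_p\subset a_\gamma\setminus n_p\subset a_\alpha\cup U$.

(c) Suppose that some $p$ forces both $\dot a_\alpha\notin\dot x$ and
$\dot a_{\alpha+1}\setminus\dot a_\alpha\subset m$, where $m\in\omega$. We
may assume that $n_p\geq m$ and $\alpha,\alpha+1\in H_p$. Now $p$ forces
that
\[
\bigcap\{\dot U^p_\xi:\xi\in H_p,\ \xi\leq\alpha\}\setminus\dot a_\alpha
\]
belongs to $\dot x$ and so is infinite. Choose $p'\leq p$ and
$\ell\in[n_p,n_{p'})$ such that $p'$ forces $\ell$ into this set. Then
$\ell\notin s^{p'}_\alpha$. By \eqref{reduce}, the second assertion of
Lemma \ref{copy} applies with $\delta=\alpha+1$ and $r=p'\res\delta$. It
gives $q\leq p$ with $\ell\in s^q_{\alpha+1}\setminus s^q_\alpha$, which
is a contradiction since $\ell\geq m$.
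\end{proof}

It remains to choose the ultrafilters so that $x$ is the limit of a free
$\lambda$-sequence. Let $\Fn(\lambda,2)$ be the set of finite partial
functions from $\lambda$ to $2$. Suppose that $\{c_\xi:\xi<\lambda\}$ is
an independent family of subsets of $\omega$. This means that, for each
$\sigma\in\Fn(\lambda,2)$, the set
\[
c[\sigma]=\{k\in\omega:(\forall\xi\in\dom\sigma)\
(k\in c_\xi\leftrightarrow\sigma(\xi)=1)\}
\]
is infinite.

\begin{definition}
A pair $(\FF,u)$ of filters on $\omega$ is \emph{good} if
\begin{enumerate}
\item[(i)] $\FF$ contains the cofinite sets and
$\FF\cup\{c_\xi:\xi<\lambda\}\subset u$,
\item[(ii)] $F\cap c[\sigma]\neq\emptyset$ for all $F\in\FF$ and
$\sigma\in\Fn(\lambda,2)$,
\item[(iii)] each $U\in u$ contains a set $F\cap c[\sigma]$ with
$F\in\FF$ and $\sigma\in\Fn(\lambda,2)$.
\end{enumerate}
\end{definition}

For example, the cofinite filter and the filter that it generates together
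with the sets $c_\xi$ form a good pair. The requirements on the individual
sets $F$ and $U$ are absolute. Hence, given a coordinatewise increasing
sequence of pairs, each good in some inner model containing the
independent family, the filters generated by the two unions form a good
pair.

\begin{lemma}\label{extend}
For each good pair $(\FF,u)$ there is a good pair $(\FF',u')$ such that
$\FF\subset\FF'$, $u\subset u'$, and $u'$ is an ultrafilter.
\end{lemma}

\begin{proof}
Let $\FF'\supset\FF$ be maximal among the filters satisfying (ii). By
(iii), each member of $u$ meets each member of $\FF'$, so there is an
ultrafilter $u'\supset\FF'\cup u$. If $U\in u'$, then
$\omega\setminus U\notin\FF'$. By maximality, $\omega\setminus U$ is
disjoint from some $F\cap c[\sigma]$ with $F\in\FF'$. This proves (iii)
for $(\FF',u')$.
\end{proof}

\begin{lemma}\label{sequence}
If $(\FF,x)$ is good and $x$ is an ultrafilter, then there is a sequence
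$\{y_\zeta:\zeta<\lambda\}$ in $\mathbb N^*$ converging to $x$ such that
$c_\xi\in y_\zeta$ if and only if $\xi\leq\zeta$. In particular, the
sequence is free.
\end{lemma}

\begin{proof}
For $U\in x$ let
\[
T_U=\{\sigma\in\Fn(\lambda,2):(\exists F\in\FF)\ F\cap c[\sigma]\subset U\}.
\]
This set is nonempty by (iii), and is closed under extensions. Let $M_U$
be a maximal set of pairwise incompatible members of $T_U$. Since
$\Fn(\lambda,2)$ is ccc, $M_U$ is countable. So there is a
$\zeta_U<\lambda$ with $\dom\tau\subset\zeta_U$ for all $\tau\in M_U$. It
suffices to find, for each $\zeta<\lambda$, a free ultrafilter $y_\zeta$
extending
\[
\{U\in x:\zeta_U\leq\zeta\}\cup\{c_\xi:\xi\leq\zeta\}\cup
\{\omega\setminus c_\xi:\zeta<\xi<\lambda\}.
\]

Take $U_1,\dots,U_m\in x$ with $\zeta_{U_i}\leq\zeta$, and a finite
$E\subset\lambda$. The set
$W=U_1\cap\dots\cap U_m\cap\bigcap_{\xi\in E}c_\xi$ is in $x$, so we can
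choose $\sigma\in T_W$ with $E\subset\dom\sigma$. By (ii), $\sigma(\xi)=1$
for all $\xi\in E$. Since $T_W\subset T_{U_i}$, each member of $T_W$ is
compatible with a member of $M_{U_i}$. Extending $\sigma$ once for each
$i$, we may therefore assume that $\sigma$ extends some
$\tau_i\in M_{U_i}$ for every $i$.

Obtain $\sigma'$ from $\sigma$ by changing the values at all coordinates
above $\zeta$ to $0$. Then $\sigma'$ still extends each $\tau_i$, so
$F\cap c[\sigma']\subset U_1\cap\dots\cap U_m$ for some $F\in\FF$. The set
$F\cap c[\sigma']$ is infinite by (i) and (ii). For $\xi\in E$, it is
contained in $c_\xi$ if $\xi\leq\zeta$ and in $\omega\setminus c_\xi$ if
$\xi>\zeta$. Thus finite subfamilies of the displayed family have infinite
intersection, and $y_\zeta$ exists.

Finally, the clopen set $c_\xi^*$ separates $\{y_\zeta:\zeta\geq\xi\}$
from $\{y_\zeta:\zeta<\xi\}$, so the sequence is free.
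\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First add $\lambda$ Cohen reals. They form an independent family
$\{c_\xi:\xi<\lambda\}$, and we take the resulting model as $V$. While
defining the posets $\PP_\alpha$, use Lemma \ref{extend} and the remarks
before it to choose $\PP_\alpha$-names for a good pair
$(\FF_\alpha,u_\alpha)$ that extends all the earlier pairs and in which
$u_\alpha$ is an ultrafilter. By Lemma \ref{ccc}, the two-step extension
$V[G]$ is a ccc extension of the original model, so $\kappa$ and $\lambda$
remain regular and uncountable.

Work in $V[G]$, where Proposition \ref{chain} applies. The filter
generated by $\bigcup_\alpha\FF_\alpha$ forms a good pair with the
ultrafilter $x=\bigcup_\alpha u_\alpha$. Let $\{y_\zeta:\zeta<\lambda\}$
be the free sequence converging to $x$ given by Lemma \ref{sequence}. Let
$A$ be the closure of the open set $\bigcup_{\alpha<\kappa}a_\alpha^*$. By
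\eqref{goal},
\begin{equation}\label{cover}
A\subset(a_\alpha\cup U)^*\qquad\text{for all }\alpha<\kappa
\text{ and }U\in u_\alpha .
\end{equation}
Taking $\alpha=0$ and $U=c_{\zeta+1}$, we see that $y_\zeta\notin A$ for
every $\zeta$. Hence $x$ is not an interior point of $A$. In particular no
$a_\alpha$ is in $x$, and so each $a_{\alpha+1}\setminus a_\alpha$ is
infinite by Proposition \ref{chain}(c).

Each $U\in x$ lies in some $u_\alpha$, and then
$a_{\alpha+1}\setminus a_\alpha\subset^*U$. So $U^*$ meets $A$, and it
follows that $x\in A$. If $y\in A\setminus\{x\}$, choose
$U\in x\setminus y$ and $\alpha$ with $U\in u_\alpha$. Then
$a_\alpha\in y$ by \eqref{cover}. Therefore the interior of $A$ is
\[
A\setminus\{x\}=\bigcup_{\alpha<\kappa}a_\alpha^* ,
\]
and $A$ is almost clopen with $x_A=x$. By compactness, each clopen subset
of $A$ is contained in some $a_\alpha^*$. So the strictly increasing chain
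$\{a_\alpha:\alpha<\kappa\}$ is cofinal in $\mathcal I_A$, and $A$ is
simple of type $\kappa$. The points $y_\zeta$ lie outside $A$, hence in
its almost clopen complement.
\end{proof}

\begin{remark}
Although this is not part of the theorem, the sequence constructed in
\cite{DS18} is also strongly discrete: its points have pairwise disjoint
clopen neighborhoods. When $\kappa\leq\lambda=\lambda^{\aleph_0}$, our
poset gives this too if we use their $\lambda$-chain in place of the
independent family.

Begin with a ccc poset of size $\lambda$ that adds a strictly
$\subset^*$-increasing chain $\{b_\zeta:\zeta<\lambda\}$. Call a set $X$
small if there is a $\zeta$ such that $X\cap(b_\eta\setminus b_\zeta)$ is
finite for all $\eta$. The small sets form a proper ideal and smallness is
absolute, so the $u_\alpha$ can be chosen increasing and without small
members. Then $\omega\setminus b_\zeta\in u_0$, so $b_\zeta^*$ misses $A$
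by \eqref{cover}. Counting nice names gives $\mathfrak c=\lambda$ in
$V[G]$, so we may write $x=\{U_\xi:\xi<\lambda\}$. Recursively choose
increasing ordinals $\delta_\zeta<\lambda$ such that
$\{U_\xi:\xi<\zeta\}\cup\{b_{\delta_{\zeta+1}}\setminus b_{\delta_\zeta}\}$
extends to a free ultrafilter $y_\zeta$. This sequence is free and
strongly discrete, lies outside $A$, and converges to $x$. The rest of the
proof is unchanged.
\end{remark}

\end{document}
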